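\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\re}{\operatorname{Re}}
\title{The Optimal Convergence Rate in Homogenization\\ of Higher Order Elliptic Systems in Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem in a Lipschitz domain of $\R^d$ for elliptic systems of order $2m$ with bounded measurable periodic coefficients. No symmetry is assumed. If the numerical range of the homogenized symbol lies in a sector of half-angle $\omega$ and $u_0\in H^{m+1}$, we prove the rate $O(\e^{1-\omega/\pi})$ in $W^{m-1,q}$, up to the Sobolev exponent $q=\frac{2d}{d-2}$. For symmetric systems this is the $O(\e)$ rate in the largest possible range of $q$. For all $d\ge3$, $m\ge1$ and $\omega>0$ the exponent $1-\omega/\pi$ is optimal, even for the $L^1$ norm of the error, smooth coefficients and polynomial $u_0$.
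\end{abstract}

\section{Introduction}

Fix $m,n\ge1$ and a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge2$. Given $f\in H^{-m}(\Omega;\R^n)$ and $G\in H^m(\Omega;\R^n)$, we study the problem
\begin{equation}\label{eq}
\cL_\e u_\e:=(-1)^m\sum_{|\alpha|=|\beta|=m}D^\alpha\big(A^{\alpha\beta}(x/\e)D^\beta u_\e\big)=f\ \text{ in }\Omega,\qquad u_\e-G\in H^m_0(\Omega;\R^n).
\end{equation}
The $n\times n$ matrices $A^{\alpha\beta}$ are real, measurable and $\mathbb Z^d$-periodic, and for some $\mu>0$,
\begin{equation}\label{ell}
\|A\|_\infty\le\mu^{-1},\qquad \sum_{|\alpha|=|\beta|=m}\int_{\R^d}A^{\alpha\beta}D^\beta v\cdot D^\alpha v\ge\mu\|\nabla^mv\|_2^2\quad\text{for }v\in C_c^\infty(\R^d;\R^n).
\end{equation}
Let $\cL_0$ be the homogenized operator, $\bar A$ its constant coefficients, and $u_0$ the solution of \eqref{eq} for $\cL_0$. Niu, Shen and Xu \cite[Theorem 1.1]{NSX} proved that
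\begin{equation}\label{old}
\|u_\e-u_0\|_{W^{m-1,2d/(d-1)}(\Omega)}\le C\e\|u_0\|_{H^{m+1}(\Omega)}\qquad\text{if }A=A^*.
\end{equation}

We determine the best integrability exponent in \eqref{old}, and the rate that remains without symmetry. Put $\bar A(\xi)=\sum\bar A^{\alpha\beta}\xi^{\alpha+\beta}$, and let $\omega=\omega(A)$ be the least number such that
\begin{equation}\label{angle}
|\arg\langle\bar A(\xi)z,z\rangle|\le\omega\qquad\text{for all }\xi\in\R^d\setminus\{0\},\ z\in\mathbb C^n\setminus\{0\}.
\end{equation}
Coercivity gives $\omega<\pi/2$. We have $\omega=0$ exactly when every $\bar A(\xi)$ is symmetric. This is the case if $A=A^*$, and for every $A$ if $n=1$.

\begin{theorem}\label{upper}
Let $\Omega$ be a bounded Lipschitz domain and let $A$ be periodic and satisfy \eqref{ell}. Let $q=\frac{2d}{d-2}$ if $d\ge3$, and $2<q<\infty$ if $d=2$. If $u_0\in H^{m+1}(\Omega;\R^n)$, then
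\begin{equation}\label{main}
\|u_\e-u_0\|_{W^{m-1,q}(\Omega)}\le C\,\e^{1-\omega/\pi}\,\|u_0\|_{H^{m+1}(\Omega)},
\end{equation}
where $C$ depends only on $d,n,m,\mu,q$ and $\Omega$.
\end{theorem}

For $\omega=0$ this raises the exponent in \eqref{old} from $\frac{2d}{d-1}$ to $\frac{2d}{d-2}$. No larger exponent is possible for any operator with $\cL_1\ne\cL_0$; see Remark \ref{qsharp}. Our second result says that the loss $\omega/\pi$ really occurs.

\begin{theorem}\label{lower}
Let $d\ge3$, $m\ge1$, $0<\omega_0<\pi/2$ and $\kappa>1-\omega_0/\pi$. There exist $n$, a bounded Lipschitz domain $\Omega$, a smooth periodic $A=A(x_d)$ satisfying \eqref{ell} with $\omega(A)\le\omega_0$, and data for which $f=0$ and $u_0$ is a polynomial of degree $m$, such that
\[
\limsup_{\e\to0}\e^{-\kappa}\|u_\e-u_0\|_{L^1(\Omega)}=\infty .
\]
\end{theorem}

Thus, for $d\ge3$, the best exponent valid for all systems of angle at most $\omega$ is exactly $1-\omega/\pi$. In particular \eqref{old} is false without a symmetry hypothesis, and no exponent above $1/2$ works for all systems. The size $n$ of our examples grows as $\kappa$ approaches $1-\omega_0/\pi$. We do not know the best exponent for fixed $n\ge2$, or whether $1-\omega/\pi$ is optimal when $d=2$ and $\omega>0$.

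For second-order systems in $C^{1,1}$ domains the $O(\e)$ rate in $L^2$ needs no symmetry \cite{Su13}, and with H\"older continuous coefficients it holds in $L^{2d/(d-2)}$ \cite{KLS14}. In Lipschitz domains, symmetric systems were treated in \cite{KLS12,Xu,Sh17,ShL}. The case $m=1$ of \eqref{old} is from \cite{Sh17}, and \cite{ShL} gives a scale-invariant version in the same space $L^{2d/(d-1)}$. For higher order systems in $\R^d$ and in smooth domains see \cite{Pa,KS,Su17}.

In Lipschitz domains, Niu and Xu \cite[Theorem 1.4 of the arXiv version]{NX} obtained the rate $\e\ln(1/\e)$ in $H^{m-1}$ for $A=A^*$ without assuming $u_0\in H^{m+1}$. That theorem also states the rate $\e^{1-\nu}$, for every $\nu>0$, without symmetry. By Theorem \ref{lower} and Remark \ref{legendre}, the latter statement cannot hold in this generality. Its proof uses $H^{m+s}$ regularity for all $s<1/2$, which is available for symmetric principal parts \cite{Sa,Ag}. That nonsymmetric systems can behave differently in Lipschitz domains goes back to Verchota and Vogel \cite{VV}.

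The proof of Theorem \ref{upper} starts from the duality method of \cite{Su13,Sh17,NSX}. In place of nontangential maximal functions we use Savar\'e's translation argument \cite{Sa}, with the difference quotient replaced by a one-sided derivative of order $1-2\omega/\pi$. This bounds adjoint solutions in the boundary layer at every scale. Shen's real variable theorem \cite{Sh07} then leads to the Sobolev exponent.

For Theorem \ref{lower} we need an adjoint solution whose normal derivative is large in $L^1$ of the boundary, not only in $L^2$. Its singularities must therefore be spread over most of the boundary. In Section 4 we build a system that multiplies normal derivatives by $R^{\omega/\pi}$ between the heights $1$ and $1/R$. The mechanism is the classical Wiener--Hopf factorization of $e^{i\omega\operatorname{sgn}\tau}$ (see \cite{Es}), realized through a rational function with interlacing zeros and poles. In Section 5 we repeat this gain at infinitely many scales, losing only powers of $\ln R$ at each step. The iteration is in the spirit of the fractal constructions in \cite{CJ}.

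\section{Preliminaries}

Functions in $H^m_0(\Omega)$ are extended by zero. We write $\Omega_t=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<t\}$ and
$a_\e(u,v)=\sum\int A^{\alpha\beta}(x/\e)D^\beta u\cdot D^\alpha v$. The form $a_0$ is defined in the same way with $\bar A$.

\subsection{Correctors}

Let $\chi^\gamma\in H^m(\mathbb T^d)$, $|\gamma|=m$, be the correctors, so that the columns of $x^\gamma I/\gamma!+\chi^\gamma$ solve $\cL_1u=0$. By \cite{Pa} or \cite[Lemma 2.1]{NSX}, there are $\mathfrak B^{\gamma\alpha\beta}=-\mathfrak B^{\alpha\gamma\beta}\in H^m(\mathbb T^d)$ with
\[
A^{\alpha\beta}+\sum_\gamma A^{\alpha\gamma}D^\gamma\chi^\beta-\bar A^{\alpha\beta}=\sum_\gamma D^\gamma\mathfrak B^{\gamma\alpha\beta}.
\]
Put $K_\e\phi=\e^m\sum_\gamma\chi^\gamma(x/\e)D^\gamma\phi$.

\begin{lemma}\label{twoscale}
If all derivatives of $\phi$ lie in $L^2(\R^d)$ and $v\in H^m(\R^d)$, then
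\[
|a_\e(\phi+K_\e\phi,v)-a_0(\phi,v)|\le C\|\nabla^mv\|_2\sum_{k=1}^{m+d}\e^k\|\nabla^{m+k}\phi\|_2 .
\]
\end{lemma}

\begin{proof}
By the Leibniz rule, the coefficient of $D^\alpha v$ in the difference is
$\sum_{\beta,\gamma}D^\gamma\big(\e^m\mathfrak B^{\gamma\alpha\beta}(x/\e)D^\beta\phi\big)$
plus terms $\e^kp(x/\e)\nabla^{m+k}\phi$ with $1\le k\le m$ and $p\in L^2(\mathbb T^d)$. The first sum contributes nothing, by skew-symmetry. For the others use $\|p(\cdot/\e)g\|_2\le C\|p\|_{L^2(\mathbb T^d)}\sum_{j\le d}\e^j\|\nabla^jg\|_2$, which is Sobolev's inequality on each period cell.
\end{proof}

For $h\ge0$ let $h_\e(x)=\fint_{B(x,\e)}h$. The inequalities of Jensen and Fubini give, for $1\le t<\infty$,
\begin{equation}\label{avg}
\|p(\cdot/\e)h_\e\|_{L^t(E)}\le C\|p\|_{L^t(\mathbb T^d)}\|h\|_{L^t(E+B(0,\e))}.
\end{equation}

\subsection{A one-sided multiplier}

Let $0\le\omega<\pi/2$, $\beta=1-2\omega/\pi$ and $\sigma(p)=p^\beta/(1+p^\beta)$ for $\re p\ge0$. For a unit vector $e$ and $t>0$, let $T_t$ be the Fourier multiplier with symbol $\sigma(it\,\xi\cdot e)$. We have
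\begin{equation}\label{sigma}
|\sigma(i\tau)|\le\min(1,|\tau|^\beta).
\end{equation}
Since $\sigma$ is bounded and holomorphic in $\re p>0$, the Paley--Wiener theorem shows that $T_t$ preserves $H^m_0(D)$ whenever $D$ is a Lipschitz epigraph with $D+te\subset D$ for all $t>0$.

\begin{lemma}\label{mult}
Let $b$ be a sesquilinear form of order $2m$ with constant coefficients, whose symbol $M(\xi)$ satisfies \eqref{angle}. If $u\in H^m(\R^d)$ and $|b(u,T_tu)|\le N^2t^\beta$ for all $t>0$, then $u_t=u-u(\cdot-te)$ satisfies $\re b(u_t,u_t)\le CN^2t^\beta$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $z=\langle M\hat u,\hat u\rangle$ and $\tau=\xi\cdot e$. Then $z\,\overline{\sigma(it\tau)}=|\sigma(it\tau)|^2\big(z+z(it\tau)^{-\beta}\big)$. The last term has nonnegative real part, because $\omega+\beta\pi/2=\pi/2$. Since $|\sigma(it\tau)|\ge1/2$ for $|t\tau|\ge1$, we get $\int_{|t\tau|\ge1}\re z\le4N^2t^\beta$ for all $t>0$. Therefore
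\[
\int\min(1,t^2\tau^2)\re z=\int_0^12\lambda\int_{|t\tau|>\lambda}\re z\,d\xi\,d\lambda\le8N^2t^\beta .\qedhere
\]
\end{proof}

\subsection{Local estimates}

From now on $q$ is as in Theorem \ref{upper}.

\begin{lemma}\label{RH}
There are $p>2$, $q_1>q$ and $r_0>0$ such that $\nabla^m\chi\in L^p(\mathbb T^d)$ and
\[
\Big(\fint_{2B}|\nabla^{m-1}z|^{q_1}\Big)^{1/q_1}\le C\Big(\fint_{4B}|\nabla^{m-1}z|^2\Big)^{1/2}
\]
whenever $B$ has radius at most $r_0$, $z\in H^m_0(\Omega)$ and $\cL_\e z=0$ in $\Omega\cap4B$.
\end{lemma}

\begin{proof}
This is the usual Meyers argument. Let $B'$ have radius $r$, with $3B'\subset4B$. Caccioppoli's inequality (see \cite{Ba}, and \cite{NX} at the boundary) reads
$\|\nabla^mz\|_{L^2(B')}\le Cr^{-m}\|z-P\|_{L^2(2B')}$.
Here $P$ is any polynomial of degree less than $m$ if $2B'\subset\Omega$. Otherwise $P=0$, and $z$ vanishes on a fixed proportion of $3B'$. With the Sobolev--Poincar\'e inequalities this gives
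$r\|\nabla^mz\|_{L^2(B')}\le C\|\nabla^{m-1}z\|_{L^2(3B')}$,
as well as a reverse H\"older inequality for $\nabla^mz$. Gehring's lemma improves the latter to some $p>2$. Sobolev's inequality and a covering argument finish the proof. The interior case applies also to $x^\gamma I/\gamma!+\chi^\gamma$.
\end{proof}

We use the following case of \cite[Theorem 3.2]{Sh07}, also stated in \cite[Theorem 5.1]{NSX}.

\begin{theorem}\label{real}
Let $2<q<q_1$, $F\in L^2(4B_0)$ and $f\in L^q(4B_0)$. Suppose that for every ball $B\subset2B_0$ with $|B|\le c_1|B_0|$ we have $|F|\le|F_B|+|R_B|$ on $2B$, where
\[
\Big(\fint_{2B}|R_B|^{q_1}\Big)^{2/q_1}\le C_1\Big(\fint_{4B}|F|^2+\fint_B|f|^2\Big),\qquad \fint_{2B}|F_B|^2\le C_1\fint_B|f|^2 .
\]
Then $\|F\|_{L^q(B_0)}\le C(\|F\|_{L^2(4B_0)}+\|f\|_{L^q(4B_0)})$, where $C$ depends only on $d,q,q_1,c_1,C_1$ and $B_0$.
\end{theorem}

\section{Convergence rates}

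Put $s=\beta/2=\frac12-\frac\omega\pi$. We may assume that $\e$ is small, since otherwise \eqref{main} follows from the energy estimate and Sobolev's inequality.

\begin{lemma}\label{layer}
Let $F\in L^2(\R^d)$, and let $\psi_\e\in H^m_0(\Omega)$ satisfy $a_\e(v,\psi_\e)=\int F\cdot\nabla^{m-1}v$ for all $v\in H^m_0(\Omega)$. Then
\[
\|\nabla^m\psi_\e\|_{L^2(\Omega_{2\e})}\le C\e^sN,\qquad N=\|F\|_{H^{-1}(\R^d)}^{1-s}\|F\|_2^{s}.
\]
\end{lemma}

\begin{proof}
The adjoint $A^*$ satisfies \eqref{ell}, and its homogenized matrix $\bar A^*$ has the same angle. So we may interchange the arguments of $a_\e$. Let $\psi_0$ solve the homogenized problem; then $\|\psi_0\|_{H^m}\le C\|F\|_{H^{-1}}$.

Take a finite partition of unity $\{\zeta_j\}$ on $\overline\Omega$ such that $\Omega$ agrees with a rotated Lipschitz epigraph $D_j$ near $\operatorname{supp}\zeta_j$. Let $\mathcal C_j$ be an open cone with $D_j+\mathcal C_j\subset D_j$, and put $u_j=\zeta_j\psi_0$. For $v\in H^m_0(D_j)$, the Leibniz rule and one integration by parts give
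\[
|a_0(u_j,v)-a_0(\psi_0,\zeta_jv)|\le C\|\psi_0\|_{H^m}\|v\|_{H^{m-1}}.
\]
Hence $|a_0(u_j,v)|\le C\|F\|_{H^{\beta-1}}\|v\|_{H^{m-\beta}}$. Take $v=T_tu_j$ with $e\in\mathcal C_j$. By \eqref{sigma} and interpolation,
\[
|a_0(u_j,T_tu_j)|\le Ct^\beta\|F\|_{H^{\beta-1}}\|F\|_{H^{-1}}\le Ct^\beta N^2 .
\]
Lemma \ref{mult} now yields
\begin{equation}\label{besov}
\|\nabla^mu_j-\nabla^mu_j(\cdot-h)\|_2\le CN|h|^s\qquad\text{for }h\in\mathcal C_j .
\end{equation}

Let $\phi=\sum_ju_j*\e^{-d}\varphi_j(\cdot/\e)$, where $\varphi_j\in C_c^\infty(\mathcal C_j)$ has integral one. We choose its support so deep inside $\mathcal C_j$ that $\phi$ is supported in $\Omega\setminus\Omega_{3\e}$. By \eqref{besov},
\[
\|\nabla^m(\psi_0-\phi)\|_2+\sum_{k=1}^{m+d}\e^k\|\nabla^{m+k}\phi\|_2\le CN\e^s .
\]
Lemma \ref{twoscale} and coercivity give $\|\nabla^m(\psi_\e-\phi-K_\e\phi)\|_2\le CN\e^s$. It remains to note that $\phi+K_\e\phi$ vanishes in $\Omega_{2\e}$.
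\end{proof}

Let $\theta=\frac d2-\frac dq\in(0,1]$. Define $\lambda(r)=\e^{1-\theta}r^\theta$ for $r\le\e$, and $\lambda(r)=\e^sr^{1-s}$ for $r\ge\e$. Fix $R_0=10(1+\operatorname{diam}\Omega)$.

\begin{lemma}\label{Lq}
Let $g\in L^2$ vanish outside $\Omega_{2\e}$, and let $w\in H^m_0(\Omega)$ satisfy $a_\e(w,v)=\int g\cdot\nabla^mv$ for all $v\in H^m_0(\Omega)$. Then
\[
\|\nabla^{m-1}w\|_q\le C\|g^*\|_q,\qquad g^*(x)=\sup_{0<r\le R_0}\lambda(r)\Big(\fint_{B(x,r)}|g|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
For a ball $B$ of radius $r\le R_0$, let $w_B$ be the solution with $g$ replaced by $g1_B$. We claim that
\begin{equation}\label{local}
\|\nabla^{m-1}w_B\|_{L^2(B)}\le C\lambda(r)\|g\|_{L^2(B)}.
\end{equation}
We may assume that $B$ meets $\Omega_{2\e}$. If $r\le\e$, then $B$ lies in a ball of radius $C\e$ on a fixed proportion of which $w_B$ vanishes. The Sobolev--Poincar\'e inequality gives $\|\nabla^{m-1}w_B\|_{L^q(B)}\le C\e^{1-\theta}\|\nabla^mw_B\|_2$. Then \eqref{local} follows from H\"older's inequality and the energy estimate.

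If $r\ge\e$, a fixed multiple of $B$ contains a ball of radius $cr$ disjoint from $\Omega$. Given $F\in L^2(B\cap\Omega)$, extend it by a constant on that ball so that $\int F=0$. This changes $\|F\|_2$ by a bounded factor, and now $\|F\|_{H^{-1}}\le Cr\|F\|_2$. By Lemma \ref{layer},
\[
\Big|\int F\cdot\nabla^{m-1}w_B\Big|=\Big|\int_Bg\cdot\nabla^m\psi_\e\Big|\le C\e^sr^{1-s}\|F\|_2\|g\|_{L^2(B)} .
\]
This proves \eqref{local}.

Now apply Theorem \ref{real}, with $B_0\supset\Omega$, to $|\nabla^{m-1}w|$ and $f=g^*$. Take $F_B=|\nabla^{m-1}w_{4B}|$ and $R_B=|\nabla^{m-1}(w-w_{4B})|$. By \eqref{local}, $\fint_{4B}F_B^2\le C\inf_B(g^*)^2$, and Lemma \ref{RH} applies to $w-w_{4B}$. Finally, \eqref{local} with $B=B_0$ gives $\|\nabla^{m-1}w\|_2\le C\|g^*\|_q$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{upper}]
Normalize $\|u_0\|_{H^{m+1}(\Omega)}=1$ and extend $u_0$ to $H^{m+1}(\R^d)$. Put $h=|\nabla^mu_0|$, so that $\|h\|_q+\|h\|_{H^1}\le C$. Let $\phi$ be a standard mollification of $u_0$ at scale $\e$. Then
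\[
\|\nabla^m(u_0-\phi)\|_2+\sum_{k=1}^{m+d}\e^k\|\nabla^{m+k}\phi\|_2\le C\e,\qquad \e^k|\nabla^{m+k}\phi|\le C_kh_\e .
\]
Choose $\rho\in C_c^\infty(\Omega)$ with $\rho=1$ in $\Omega\setminus\Omega_{2\e}$ and $|\nabla^k\rho|\le C_k\e^{-k}$. Let $p_j=\sum_{k\le j}|\nabla^k\chi|$. Since $p_{m-1}\in L^q(\mathbb T^d)$, \eqref{avg} gives $\|\rho K_\e\phi\|_{W^{m-1,q}}\le C\e$.

For $v\in H^m_0(\Omega)$,
\[
a_\e(u_\e-u_0-\rho K_\e\phi,v)=\big[a_0(u_0,v)-a_\e(u_0+K_\e\phi,v)\big]+\int g\cdot\nabla^mv,
\]
where $g=1_\Omega A(x/\e)\nabla^m((1-\rho)K_\e\phi)$. By Lemma \ref{twoscale} the bracket is at most $C\e\|\nabla^mv\|_2$. So it contributes a function of size $C\e$ in $H^m_0(\Omega)\subset W^{m-1,q}(\Omega)$. By Lemma \ref{Lq}, it remains to prove $\|g^*\|_q\le C\e^{s+1/2}$.

We have $|g|\le Cp_m(x/\e)h_\e1_{\Omega_{2\e}}$. For $r\ge\e$, use \eqref{avg} and then integrate along lines transversal to $\partial\Omega$:
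\[
\int_{B(x,r)}|g|^2\le C\int_{B(x,2r)\cap\{\operatorname{dist}(\cdot,\partial\Omega)<3\e\}}h^2\le C\e\int_{B(x,Cr)}\big(r^{-1}h^2+h|\nabla h|\big).
\]
Write $M_au(x)=\sup_{r\le CR_0}r^a\fint_{B(x,r)}|u|$. Since $s\le1/2$, the radii $r\ge\e$ contribute the first term below, and the radii $r\le\e$ contribute the second:
\[
(g^*)^2\le C\e^{2s+1}\big\{M_0(h^2)+M_1(h|\nabla h|)\big\}+C\e^2\,(M_{2\theta}p_m^2)(x/\e)\,h_{2\e}^2 .
\]
Recall that $M_a$ maps $L^t$ to $L^{q/2}$ locally if $t>1$ and $\frac1t-\frac ad\le\frac2q$. This applies to $h^2\in L^{q/2}$, and to $h|\nabla h|\in L^t$ with $\frac1t=\frac1q+\frac12$. It also applies to $p_m^2$, which lies in some $L^t$ with $t>1$ by Lemma \ref{RH}. With \eqref{avg} we obtain $\|g^*\|_q^2\le C\e^{2s+1}$.
\end{proof}

\begin{remark}\label{qsharp}\rm
If $\cL_1\neq\cL_0$, the $O(\e)$ estimate fails for $q>\frac{2d}{d-2}$ in every domain. Choose a ball $B$ and $\varphi\in C_c^\infty(B)$ with $\cL_1\varphi\ne\cL_0\varphi$. Let $u_0=\varphi((x-x_\e)/\e)$, where $x_\e\in\e\mathbb Z^d$ tends to a point of $\Omega$. The functions $z_\e=(u_\e-u_0)(x_\e+\e\,\cdot)$ satisfy $\|\nabla^mz_\e\|_2\le C$ and $\cL_1z_\e=(\cL_0-\cL_1)\varphi$ in $B$. So $\nabla^mz_\e$ has no subsequence tending weakly to zero in $L^2(B)$, and therefore $\|\nabla^{m-1}z_\e\|_{L^2(B)}\ge c$. Rescaling gives
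$\|u_\e-u_0\|_{W^{m-1,q}}\ge c\,\e^{2+d/q-d/2}\|u_0\|_{H^{m+1}}$.
\end{remark}

\section{A model system}

In the rest of the paper $d\ge3$ and functions are complex valued. Points are written $(x,y)\in\R^{d-1}\times\R$, and $\nabla'=(\partial_2,\dots,\partial_{d-1})$. Fix $0<\nu<1/2$. For a large integer $\ell$ put
\[
R=e^\ell,\qquad J=\ell^2,\qquad\eta=\ell^{-k_0},\qquad\delta=\eta^{16}.
\]
Constants $C,c$ depend only on $d$ and $\nu$ unless stated otherwise. We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le C\ell^CY$. These constants will not depend on $k_0\ge3$. We may therefore fix $k_0$ so large that each of the finitely many factors $C\ell^C$ below is at most $\eta^{-1/2}$ for large $\ell$. Every fixed power of $\eta^{-1}$ is smaller than $R^\nu$ for large $\ell$.

\subsection{The operator}

For $1\le k\le J$ let $a_k=e^{(k-1)/\ell}$ and $b_k=a_ke^{\nu/\ell}$, so that $1=a_1<b_1<a_2<\dots<b_J<R$. Let $T(p)=\prod_k\frac{p+a_k}{p+b_k}$. Then $T(0)=R^{-\nu}$ and $T(\infty)=1$. Because zeros and poles interlace,
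\begin{equation}\label{pf}
T(p)=R^{-\nu}+\sum_kc_k\frac p{p+b_k},\qquad\frac1{T(p)}=1+\sum_kc_k'\frac{a_k}{p+a_k},\qquad c_k,c_k'>0 .
\end{equation}
Also $|\arg T(i\tau)|=\sum_k\int_{\ln a_k}^{\ln b_k}\frac{|\tau|e^u}{\tau^2+e^{2u}}\,du$. The integrand has integral $\pi/2$ over $\R$, and it varies by a factor at most $e^{1/\ell}$ on intervals of length $1/\ell$. Hence
\begin{equation}\label{phase}
|\arg T(i\tau)|\le\tfrac\pi2\nu e^{1/\ell}\qquad\text{for }\tau\in\R .
\end{equation}

Put $r_0=1$, $r_k=a_k$ and $r_{J+k}=b_k$ for $1\le k\le J$. For $U=(U_0,\dots,U_{2J})$ define
\begin{gather*}
f_k(U)=(\partial_y-ir_k\partial_1)U_k,\\
Y_1(U)=f_0(U)-i\sum_{k=1}^Jc_k'a_k\partial_1U_k,\qquad Y_2(U)=R^{-\nu}f_0(U)+\sum_{k=1}^Jc_k\partial_yU_{J+k},\\
\fa_1(U,V)=\int Y_1(U)\overline{Y_2(V)}+\ell^2\sum_{k=1}^{2J}(f_k-f_0)(U)\,\overline{(f_k-f_0)(V)} .
\end{gather*}
We add one scalar unknown $W$. For $\psi=(U,W)$ and $v=(V,X)$ let
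\begin{equation}\label{form}
\fa(\psi,v)=\fa_1(U,V)+\int\delta^2\nabla'U\cdot\overline{\nabla'V}+\nabla W\cdot\overline{\nabla X}+\eta\,\partial_1W\,\overline{\partial_1V_0}+\eta\,\partial_yU_0\,\overline{\partial_yX},
\end{equation}
and let $L$ be the associated second-order operator. The natural gradient for $L$ is
\[
\cD\psi=\big((\partial_yU_k,\ r_k\partial_1U_k,\ \delta\nabla'U_k)_{0\le k\le2J},\ \nabla W\big).
\]

\begin{lemma}\label{symbol}
The symbol of $L$ satisfies \eqref{angle} with angle $\pi\nu+C/\ell$. For $\psi,v\in H^1(\R^d)$ we have $\|\cD\psi\|_2^2\lesssim\re\fa(\psi,\psi)$ and $\fa(\psi,v)=\int\langle\cA\cD\psi,\cD v\rangle$, where $\cA$ is a constant matrix with $|\cA|\lesssim1$.
\end{lemma}

\begin{proof}
Let $M_1(\xi,\tau)$ be the symbol of $\fa_1$, with $\xi,\tau$ dual to $x_1,y$. By continuity we may take $\xi\ne0$. Put $p=i\tau/\xi$, $f_k=(i\tau+r_k\xi)u_k$ and $E^2=\sum|f_k-f_0|^2$. On the Fourier side,
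\[
Y_1=f_0+\sum c_k'\frac{a_k}{p+a_k}f_k,\qquad Y_2=R^{-\nu}f_0+\sum c_k\frac p{p+b_k}f_{J+k}.
\]
In each formula the coefficients lie in one closed quadrant. So the sum of their moduli is at most $\sqrt2$ times the modulus of their sum, which by \eqref{pf} is $1/|T(p)|$ and $|T(p)|$ respectively. Thus $|TY_1-f_0|+|Y_2/T-f_0|\le3E$, and
\[
\Big|\langle M_1u,u\rangle-\frac{\overline T}T|f_0|^2-\ell^2E^2\Big|\le\frac C\ell\big(|f_0|^2+\ell^2E^2\big).
\]
By \eqref{phase}, $M_1$ has angle at most $\pi\nu+C/\ell$, and
\begin{equation}\label{M1}
\re\langle M_1u,u\rangle\ge c\ell^{-2}\sum_k(\tau^2+r_k^2\xi^2)|u_k|^2 .
\end{equation}
The last two terms of \eqref{form} are bounded by $\eta|\cD\psi||\cD v|$, and $\eta\le\ell^{-3}$. This proves the angle and coercivity bounds.

The same formulas give $|(M_1)_{jk}|\lesssim(|\tau|+r_j|\xi|)(|\tau|+r_k|\xi|)$. Hence the coefficients of $\tau^2$ and $\xi^2$ in this entry are $O(1)$ and $O(r_jr_k)$. Taking $\tau=\pm\min(r_j,r_k)\xi$ shows that the coefficient of $\tau\xi$ is $O(\max(r_j,r_k))$. In the mixed term we place $\partial_1$ on the component with the larger $r$. This gives $\cA$.
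\end{proof}

The two expressions for $\fa$ also agree when integrated over $\{y>0\}$, provided $\psi=0$ on $\{y=0\}$. Let $\mathbf 1=(1,\dots,1)\in\mathbb C^{2J+1}$. Suppose that $\psi=(U,W)$ vanishes on $\{y=0\}$, and that $L\psi=0$ near the support of a test function $v$ in $\{y\ge0\}$ with boundary values $(\varphi_1\mathbf1,\varphi_2)$. Since $R^{-\nu}+\sum c_k=1$, Green's formula reads
\begin{equation}\label{green}
\fa(\psi,v)=-\int_{y=0}\partial_yU_0\,\overline{\varphi_1}+(\partial_yW+\eta\,\partial_yU_0)\,\overline{\varphi_2}.
\end{equation}

\subsection{Solutions near a flat boundary}

\begin{lemma}\label{adj}
There is a smooth function $Z:[0,\infty)\to\R^{2J+1}$ with $Z(0)=\mathbf1$ such that $V^*=e^{ix_1}Z(y)$ satisfies $\fa_1(U,V^*)=0$ for all $U\in H^1_0(\R^d_+)$ of bounded support. Moreover,
\[
0\le Z_k\le2R^\nu e^{-y/2},\qquad\int_0^\infty(|Z_k'|+r_kZ_k)e^{y/2}dy\le CR^\nu,\qquad Z_0\ge cR^\nu\ \text{ on }[1,2].
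\]
\end{lemma}

\begin{proof}
Let $\varrho$ be the unit point mass at $0$ plus the measure $\sum c_k'a_ke^{-a_kt}dt$ on $(0,\infty)$. Its Laplace transform is $1/T$. Put $Z_k(y)=\int_{[0,y]}e^{-r_k(y-t)}d\varrho(t)$. For $y>0$, $Z_k'+r_kZ_k$ is the density of $\varrho$, so $f_k(V^*)=f_0(V^*)$ for all $k$. By \eqref{pf}, the Laplace transform of $e^{-ix_1}Y_2(V^*)$ is
\[
R^{-\nu}\Big(\frac1T-1\Big)+\sum c_k\Big(\frac p{(p+b_k)T}-1\Big)=0 .
\]
Hence $\fa_1(U,V^*)=0$. The bounds follow from $r_k\ge1$, $\int e^{t/2}d\varrho\le2R^\nu$ and $\varrho([0,1])\ge(1-e^{-1})R^\nu$.
\end{proof}

A \emph{cell of size $H$} is a translate $Q$ of $[0,RH]\times[0,H]^{d-2}$. We write $tQ$ for its concentric dilates, $B_Q=Q\times(0,H)$ and $B_Q^*=3Q\times(0,3H)$. Put $\widetilde\nabla=(\partial_1,R^{-1}\nabla',R^{-1}\partial_y)$.

For a cutoff function $\theta$ write $\cD(\theta\psi)=\theta\cD\psi+\Gamma\psi$. The entries of the matrix $\Gamma$ are $\partial_y\theta$, $r_k\partial_1\theta$ and $\delta\nabla'\theta$ on the components $U_k$, and $\nabla\theta$ on $W$. For real $\theta$,
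\begin{equation}\label{comm}
\fa(\theta\psi,v)-\fa(\psi,\theta v)=\int\langle\cA\Gamma\psi,\cD v\rangle-\langle\cA\cD\psi,\Gamma v\rangle .
\end{equation}

\begin{lemma}\label{flat}
Let $Q$ be a cell of size $1$. If $\psi\in H^1(B_Q^*)$, $L\psi=0$ in $B_Q^*$ and $\psi=0$ on $\{y=0\}$, then
\[
\sup_{0\le y\le1/R}\int_Q\big(|\cD\psi|^2+|\widetilde\nabla\cD\psi|^2\big)(x,y)\,dx\lesssim R^{2\nu}\int_{B_Q^*}|\cD\psi|^2 .
\]
\end{lemma}

\begin{proof}
Let $N^2=\int_{B_Q^*}|\cD\psi|^2$. The solution is smooth up to the flat boundary. We use cutoffs with $|D^\alpha\theta|\le CR^{-\alpha_1}$ between nested boxes, so that $\Gamma$ and $\partial_y\Gamma$ are bounded. Taking $v=\theta\psi$ in \eqref{comm} gives the Caccioppoli inequality $\|\cD(\theta\psi)\|_2\lesssim\|\psi\|_{L^2(\operatorname{supp}\theta)}$.

Next take $v=T_t(\theta\psi)$, with $e=e_d$ and $\beta=1-2\nu-C/\ell$. The functions $\Gamma\psi$ and $\theta\psi$, extended by zero, and their $y$-derivatives have $L^2$ norms $O(N)$. So \eqref{comm} and \eqref{sigma} give $|\fa(\theta\psi,v)|\lesssim t^\beta N^2$. Apply Lemma \ref{mult} with $t=1/R$. The translate of $\theta\psi$ vanishes for $y<1/R$, and $R^{1-\beta}\le CR^{2\nu}$. Therefore
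\begin{equation}\label{thin}
R\int_{Q\times(0,1/R)}|\cD\psi|^2\lesssim R^{2\nu}N^2 .
\end{equation}
The tangential components of $\widetilde\nabla\psi$ are again solutions vanishing on $\{y=0\}$, and they are bounded by $|\cD\psi|$ because $\delta\ge1/R$. By Caccioppoli's inequality, \eqref{thin} holds also for the tangential $\widetilde\nabla$-derivatives of $\psi$ of order at most two, with the same $N$.

By Lemma \ref{symbol}, the coefficient of $\partial_y^2$ in $L$ has an inverse of norm $O(1)$. The equation thus expresses $R^{-1}\partial_y\cD\psi$ as a linear combination of $\partial_1\cD\psi$ and $R^{-1}\nabla'\cD\psi$, with constant coefficients of size $O(1)$. So \eqref{thin} holds with $\widetilde\nabla^j\cD\psi$, $j\le2$, on the left. Sobolev's inequality on $(0,1/R)$ completes the proof.
\end{proof}

\section{Sharpness of the rate}

We consider functions $\phi:[0,1]^{d-1}\to[0,\frac14]$ with Lipschitz constant at most $2/\delta$, and the domains
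\[
\Omega_\phi=\{(x,y):x\in(0,1)^{d-1},\ \phi(x)<y<1\}.
\]
For $F\in C^m([0,1]^d)$, let $\psi_\phi=(U_\phi,W_\phi)\in H^1_0(\Omega_\phi)$ solve $L\psi_\phi=F$, and put
\[
\Psi_\phi(t)=\int W_\phi(x,t)\,dx,\qquad\text{so that}\quad|\Psi_\phi(t)|\le t^{1/2}\|\nabla\psi_\phi\|_2 .
\]
Our aim is to make $\Psi_\phi(t)$ almost as large as $t^{1-\nu}$ along a sequence $t\to0$.

A \emph{configuration} for $\phi$ consists of a number $\Lambda\in\mathbb C\setminus\{0\}$ and a finite family of nonoverlapping cells $Q\subset[0,1]^{d-1}$ of one size $H\le\frac14$, with the following properties. We have $\phi=0$ on each $Q$ and $F=0$ on each $B_Q$, and there are constant vectors $v_Q=(v_Q^U,\Lambda)$ such that
\begin{equation}\label{config}
|v_Q|\le\eta^{-7}|\Lambda|,\qquad\fint_Q\ \sup_{0<y<H}|\cD(\psi_\phi-yv_Q)|^2\,dx\le\eta^4|\Lambda|^2 .
\end{equation}
Its area is $S=\sum|Q|$. We attach to it a function $\Theta=\sum\Theta_Q$. Here $0\le\Theta_Q\le1$ is smooth, equals $1$ on $\frac12Q\times[0,\frac H2]$, is supported in $\frac34Q\times[0,H)$, is independent of $y$ for $y\le\frac H2$, and satisfies $|D^\alpha\Theta_Q|\le CH^{-|\alpha|}R^{-\alpha_1}$.

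\begin{lemma}\label{step}
Given a configuration for $\phi$, we can change $\phi$ inside its cells, to values at most $H$, so that the new function $\phi^+$ has a configuration inside the old boxes $B_Q$ with
\[
H^+\ge\eta^{12}R^{-1}H,\qquad S^+\ge\eta^{22}S,\qquad|\Lambda^+|\ge\eta^3R^\nu|\Lambda| .
\]
\end{lemma}

\begin{proof}
All estimates below are invariant under dilation. So we normalize $H=\eta^{-2}$ and $\Lambda=1$. Write $\Omega,\psi$ and $\Omega^+,\psi^+=(U^+,W^+)$ for the domains and solutions belonging to $\phi$ and $\phi^+$.

\emph{Step 1: thin teeth.} Let $\tilde x$ denote $x$ with $x_2$ deleted. To obtain $\phi^+$, add a translate of $(1-|x_2|/\delta-|\tilde x|)_+$ at each point of $2\pi\mathbb Z^{d-1}$ that lies in some $\frac14Q$. Let $\mathcal T=\Omega\setminus\Omega^+$ be the union of these teeth. On $\mathcal T$ we have $\Theta=1$, $y\le1$ and $\cos x_1\ge\frac12$.

Let $w$ minimize $\int|\nabla w|^2$ among real $w\in H^1_0(\Omega)$ with $w\ge y$ on $\mathcal T$. Since $y$ is harmonic and positive in $\Omega$, truncation shows that $0\le w\le\min(1,y)$. Thus $w=y$ on $\mathcal T$, $w$ is harmonic in $\Omega^+$, and
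\begin{equation}\label{VI}
\int\nabla w\cdot\nabla v\ge0\qquad\text{if }v\in H^1_0(\Omega)\text{ and }v\ge0\text{ on }\mathcal T .
\end{equation}
Let $\sigma_0$ be a Lipschitz cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then
\begin{equation}\label{wen}
cS\le\int|\nabla w|^2\le CS .
\end{equation}
For the upper bound compare with $y\sigma_0(y)\Theta$. For the lower bound, note that there are at least $cS$ teeth. Near each of them, $w$ vanishes on $\{y=0\}$ and equals $y$ on a piece of a hyperplane $\{x_2=\text{const}\}$ of fixed size. So the trace inequality applies.

\emph{Step 2: the teeth act mainly on $W$.} Let $e=\psi^+-\psi+(0,w)$. On $\mathcal T$ this function agrees with
\[
e_0=-\sum_Q\Theta_Q\,\sigma_0(y)\Big[\psi-yv_Q+\sigma_0\big(\delta^{-1}\operatorname{dist}(x_2,2\pi\mathbb Z)\big)\,y\,(v_Q^U,0)\Big],
\]
so $e-e_0\in H^1_0(\Omega^+)$. The last term in the bracket has $\cD$-gradient $O(\eta^{-7})$, on a set of measure at most $C\delta S$. Together with \eqref{config} this gives $\|\cD e_0\|_2\lesssim(\eta^2+\delta^{1/2}\eta^{-7})S^{1/2}\lesssim\eta S^{1/2}$. For $(V,X)\in H^1_0(\Omega^+)$ we have $\fa(e,(V,X))=\eta\int\partial_1w\,\overline{\partial_1V_0}$. Lemma \ref{symbol} now yields $\|\cD e\|_2\lesssim\eta S^{1/2}$.

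On each $B_Q$ put $\tilde\psi=(\tilde U,\tilde W)=\psi^+-yv_Q$. Then $\tilde\psi+(0,w)=e+(\psi-yv_Q)$. By \eqref{config} and \eqref{wen}, with norms in $L^2(\bigcup B_Q)$,
\begin{equation}\label{approx}
\|\cD(\tilde\psi+(0,w))\|\lesssim\eta S^{1/2},\qquad\|\cD\tilde\psi\|\lesssim S^{1/2}.
\end{equation}

\emph{Step 3: amplification between the teeth.} Fix a smooth $2\pi$-periodic function $\chi_0(x_2)\ge0$, not identically zero and supported in $[3,4]+2\pi\mathbb Z$. Put $\theta=\Theta\chi_0$. Near the support of $\theta$ there are no teeth and $L\tilde\psi=0$. On the $U$-components, the matrix $\Gamma$ of $\theta$ is bounded by $C(H^{-1}+\delta)\le C\eta^2$.

We apply \eqref{green} with $v=(\theta V^*,0)$. By Lemma \ref{adj}, $\fa((\theta\tilde U,0),(V^*,0))=\eta\cdot 0=0$, because $\nabla'V^*=0$ and the coupling terms are absent. Also $\|\tilde U(\cdot,y)\|_{L^2(Q)}\le y^{1/2}\|\cD\tilde\psi\|_{L^2(B_Q)}$. So \eqref{comm}, \eqref{approx} and the bounds on $Z$ give $\fa((\tilde U,0),v)=O(\eta^2R^\nu S)$. The remaining term is
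\[
\eta\int\partial_1\tilde W\,\partial_1(\theta e^{-ix_1})Z_0=-\eta I+O(\eta^2R^\nu S),\qquad I=\int w\,\theta e^{-ix_1}Z_0 .
\]
Here we replaced $\tilde W$ by $-w$ using \eqref{approx}, integrated by parts, and used $0\le w\le1$. Hence
\[
\int_{y=0}\theta e^{-ix_1}\partial_y\tilde U_0=\eta I+O(\eta^2R^\nu S).
\]
Next apply \eqref{green} with $v=(0,\theta e^{ix_1-y})$. Its left side is $O(S)$ by \eqref{approx}. Since $\partial_yW^+=\partial_y\tilde W+1$, we get
\begin{equation}\label{out}
\int_{y=0}\theta e^{-ix_1}\partial_yW^+=-\eta^2I+O(\eta^3R^\nu S).
\end{equation}

To bound $I$ from below, let $\zeta_0(x_2,y)$ be the bounded solution of
\[
(1-\partial_2^2-\partial_y^2)\zeta_0=\chi_0Z_0\quad\text{for }y>0,\qquad\zeta_0(x_2,0)=0 .
\]
The maximum principle and gradient estimates give $|\zeta_0|+|\nabla\zeta_0|\le CR^\nu e^{-y/2}$. The right side is at least $cR^\nu\chi_01_{[1,2]}(y)$, so Hopf's lemma gives $\zeta_0\ge cR^\nu y$ for $0\le y\le1$. The function $\zeta=\zeta_0\cos x_1$ satisfies $-\Delta\zeta=\chi_0Z_0\cos x_1$, and $\Theta\zeta\ge cR^\nu w$ on $\mathcal T$. By \eqref{VI} and \eqref{wen},
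\[
cR^\nu S\le\int\nabla w\cdot\nabla(\Theta\zeta)=\re I-\int w\,(2\nabla\Theta\cdot\nabla\zeta+\zeta\Delta\Theta)\le\re I+C\eta^2R^\nu S .
\]
So $|I|\ge cR^\nu S$.

Cover $\operatorname{supp}\theta\cap\{y=0\}$ by nonoverlapping cells $P$ of size $1$, whose $x_2$-sides are of the form $[3,4]+2\pi j$, and such that each $B_P^*$ lies in some $B_Q$. These boxes avoid the teeth and have bounded overlap. Let $E=\bigcup P$. From \eqref{out}, and from Lemma \ref{flat} applied to $\tilde\psi$, we obtain
\begin{equation}\label{two}
\int_E|\partial_yW^+(x,0)|\,dx\ge c\eta^2R^\nu S,\qquad\sup_{0\le y\le1/R}\int_E|\cD\psi^+|^2+|\widetilde\nabla\cD\psi^+|^2\lesssim R^{2\nu}S .
\end{equation}

\emph{Step 4: the new cells.} Divide each $P$ into cells $Q'$ of size $H^+=1/\lceil\eta^{-9}R\rceil$. Then $H^+\ge\eta^{12}R^{-1}H$. Put
\[
b_{Q'}=(b^U_{Q'},b^W_{Q'})=\fint_{Q'}\partial_y\psi^+(x,0)\,dx,\qquad\epsilon_{Q'}^2=\fint_{Q'}\sup_{0<y<H^+}|\cD(\psi^+-yb_{Q'})|^2dx .
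\]
Tangential derivatives of $\psi^+$ vanish on $\{y=0\}$. So \eqref{two}, Poincar\'e's inequality on $Q'$ and integration in $y$ give
\[
\sum|Q'|\epsilon_{Q'}^2\lesssim\eta^{18}R^{2\nu}S,\qquad\sum|Q'||b_{Q'}|^2\lesssim R^{2\nu}S,\qquad\sum|Q'||b_{Q'}^W|\ge c\eta^2R^\nu S .
\]
Call $Q'$ good if
\[
|b^W_{Q'}|\ge\eta^3R^\nu,\qquad|b_{Q'}|\le\eta^{-3}R^\nu,\qquad\epsilon_{Q'}\le\eta^6R^\nu .
\]
By the inequalities of Chebyshev and Cauchy, the other cells contribute $O(\eta^3R^\nu S)$ to $\sum|Q'||b^W_{Q'}|$. Hence the good cells have total area at least $c\eta^5S$.

Cover the annulus $\eta^3R^\nu\le|z|\le\eta^{-3}R^\nu$ by $C\eta^{-16}$ discs of radius $\frac12\eta^5R^\nu$ with centers in the annulus. One of them, with center $\Lambda^+$, contains $b^W_{Q'}$ for good cells of total area at least $\eta^{22}S$. These cells satisfy \eqref{config} with $v_{Q'}=(b^U_{Q'},\Lambda^+)$.
\end{proof}

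In the rest of the paper, constants may depend on $\ell$.

\begin{lemma}\label{detect}
There is $c_0>0$ with the following property. Given a configuration for $\phi$, let $t=c_0HS$ and $\phi'=\phi+t\Theta(\cdot,0)$. Then $\max(|\Psi_\phi(t)|,|\Psi_{\phi'}(t)|)\ge c_0t|\Lambda|S$.
\end{lemma}

\begin{proof}
The map $\Phi(x,y)=(x,y+t\Theta(x,y))$ takes $\Omega_\phi$ onto $\Omega_{\phi'}$. It is the identity outside the boxes $B_Q$, and inside them $F=0$ and $|\nabla\Phi-I|\le Ct/H$. Let $\psi^\sharp=(U^\sharp,W^\sharp)=\psi_\phi\circ\Phi^{-1}$. A change of variables, the energy estimate and \eqref{config} give $\|\nabla(\psi_{\phi'}-\psi^\sharp)\|_2\le C(t/H)|\Lambda|(HS)^{1/2}$. Therefore
\[
\Big|\Psi_{\phi'}(t)-\int W^\sharp(x,t)\,dx\Big|\le Cc_0^{1/2}\,t|\Lambda|S .
\]
On the other hand, by \eqref{config},
\[
\Big|\Psi_\phi(t)-\int W^\sharp(x,t)\,dx\Big|=\Big|\int\!\!\int_{t-t\Theta(x,0)}^t\partial_yW_\phi\,dy\,dx\Big|\ge(2^{1-d}-\eta^2)\,t|\Lambda|S .
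\]
Now take $c_0$ small.
\end{proof}

\begin{lemma}\label{domain}
Let $1-\nu<\kappa_1<1$. If $\ell$ is large, there are $\phi$ and $F\in C^m([0,1]^d)$ such that $t^{-\kappa_1}|\Psi_\phi(t)|$ is unbounded as $t\to0$.
\end{lemma}

\begin{proof}
Take $\ell$ so large that $\eta^{59}R^{\nu-1+\kappa_1}\ge2$. Suppose that $\phi$ vanishes on an open cube $I\subset(0,1)^{d-1}$. Choose a small cell $Q$ with $3Q\subset I$, and a smooth cutoff $\theta$ equal to $1$ near $B_Q$ and vanishing in $\{y>0\}\setminus B_Q^*$. For $F=L(0,y\theta)$ we have $\psi_\phi=(0,y\theta)$. So $Q$ is a configuration with $\Lambda=1$.

Apply Lemma \ref{step} $j$ times, and then Lemma \ref{detect}. This changes $\phi$ only in $Q$, to values at most $\operatorname{diam}I$. It produces $t>0$ with
\[
t^{-\kappa_1}|\Psi_\phi(t)|\ge c\,(H_jS_j)^{1-\kappa_1}|\Lambda_j|S_j\ge c'\big(\eta^{59}R^{\nu-1+\kappa_1}\big)^j\ge c'2^j,
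\]
where $c'$ is independent of $j$. Hence, for any $k$, we can achieve
\begin{equation}\label{big}
|\Psi_\phi(t)|>k\,t^{\kappa_1}\|F\|_{C^m}.
\end{equation}

This inequality survives all later changes of $\phi$ in a sufficiently small cube $I'\subset I\setminus3Q$, to values at most $\operatorname{diam}I'$. Indeed, such a change removes from $\Omega_\phi$ a subset of a small ball $B$ centered on the flat boundary. By a cutoff argument and Poincar\'e's inequality, it moves $\nabla\psi_\phi$ in $L^2$ by at most $C\|\nabla\psi_\phi\|_{L^2(2B)}$. This tends to zero with the radius of $B$.

Start from $\phi=0$ and repeat the procedure for $k=1,2,\dots$, each time inside the last cube $I'$. Every change is made where the current function vanishes, so the Lipschitz constant stays at most $2/\delta$. For the limit $\phi$, \eqref{big} holds with suitable $F_k$ and $t_k$ for every $k$. The uniform boundedness principle in $C^m([0,1]^d)$ gives a single $F$.
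\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{lower}]
We may assume $\kappa<1$. Choose $\nu<\omega_0/\pi$ and $\kappa_1$ with $1-\nu<\kappa_1<\kappa$. Take $\ell$ so large that Lemma \ref{domain} applies and $L$ has angle at most $\omega_0$. Let $\Omega=\Omega_\phi$, $F$ and $\psi=\psi_\phi$ be given by that lemma.

\emph{Step 1: passing to order $2m$.} For arrays $u=(u_\alpha)_{|\alpha|=m-1}$ of $\mathbb C^{2J+2}$-valued functions let $\cB u=\sum D^\alpha u_\alpha$. By Bogovskii's theorem (see \cite{CM}), the divergence maps $H^{k+1}_0(\Omega)^d$ onto the functions of mean zero in $H^k_0(\Omega)$. Hence the range $\mathcal X$ of $\cB:H^m_0\to H^1_0$ has finite codimension and is closed. Its annihilator consists of the polynomials of degree at most $m-2$. Subtracting from $\psi$ a function in $C_c^\infty(\Omega\cap\{y>\frac12\})$, and changing $F$ accordingly, we may assume $\psi\in\mathcal X$. This does not affect $\Psi_\phi(t)$ for small $t$.

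Let $\mathcal S:\mathcal X\to(\ker\cB)^\perp$ be the bounded inverse of $\cB$, where orthogonality refers to the inner product $(\nabla^mu,\nabla^mu')_{L^2}$. For complex $|z|\le z_0$, with $z_0$ small, the problem
\[
\psi_z\in\mathcal X,\qquad\fa(\psi_z,v)+z(\nabla^m\mathcal S\psi_z,\nabla^m\mathcal Sv)_{L^2}=\int\langle F,v\rangle\quad\text{for all }v\in\mathcal X
\]
is coercive. Its solution $\psi_z=(U_z,W_z)$ is bounded and holomorphic in $z$, and $\psi_0=\psi$. Put $\Psi_z(t)=\int W_z(x,t)\,dx$, so that $|\Psi_z(t)|\le C_0$.

We claim that $t^{-\kappa}|\Psi_z(t)|$ is unbounded for some real $z\in(0,z_0)$. Suppose not. Choose $t_j\to0$ with $|\Psi_0(t_j)|\ge t_j^{\kappa_1}$. The functions
\[
h_j(z)=\frac{\ln(|\Psi_z(t_j)|/C_0)}{\ln(1/t_j)}
\]
are subharmonic and nonpositive. They satisfy $\liminf h_j(0)\ge-\kappa_1$, and $\limsup h_j(z)\le-\kappa$ for $0<z<z_0$. Let $\varpi$ be harmonic measure at $0$ in the disc $|z|<z_0$ slit along $[z_1,z_0)$. Then $h_j(0)\le\int_{[z_1,z_0)}h_j\,d\varpi$, and Fatou's lemma gives $\kappa_1\ge\kappa\,\varpi([z_1,z_0))$. As $z_1\downarrow0$ the measure of the slit tends to $1$. This contradicts $\kappa_1<\kappa$.

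Fix such a $z$. The constant coefficient form
\[
\fa_z(u,u')=\fa(\cB u,\cB u')+z(\nabla^mu,\nabla^mu')_{L^2}
\]
has order $2m$, is coercive, and has angle at most $\omega_0$. The function $u_z=\mathcal S\psi_z$ satisfies $\fa_z(u_z,u')=\int\langle F,\cB u'\rangle$ for all $u'\in H^m_0(\Omega)$.

The function $\Psi_z$ is continuous and vanishes outside $(0,1)$. If $|\tau|^{1+\kappa}|\widehat{\Psi_z}(\tau)|$ were bounded, $\Psi_z$ would be H\"older continuous of order $\kappa$, contrary to the claim. So for one choice of sign,
\begin{equation}\label{fourier}
\limsup_{\e\to0}\e^{-\kappa}\Big|\int_\Omega e^{\mp2\pi iy/\e}\,\partial_yW_z\Big|=\infty .
\end{equation}

\emph{Step 2: the oscillating system.} Add a scalar unknown $\vartheta$. For small $\lambda_0>0$ the form
\[
\overline{\fa_z(v',v)}+(\nabla^m\vartheta,\nabla^m\vartheta')_{L^2}+\lambda_0\int e^{\pm2\pi iy/\e}\,\partial_y^m\vartheta\ \overline{\partial_y(\cB v')^W}
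\]
in the unknown $(v,\vartheta)$ and the test function $(v',\vartheta')$ is coercive. Here $(\cdot)^W$ denotes the last component. The coefficients are smooth and depend only on $y/\e$. The correctors have only $v$-components, and the coefficients acting on $v$ are constant. Since the oscillating coefficient has mean zero, the homogenized form consists of the first two terms. Its angle is at most $\omega_0$.

Take $f=0$ and $G=u_0=(0,y^m/m!)$. Then $u_\e=(v_\e,y^m/m!)$ with $v_\e\in H^m_0(\Omega)$. Testing the equation with $(u_z,0)$ and taking conjugates gives
\[
-\lambda_0\int_\Omega e^{\mp2\pi iy/\e}\,\partial_yW_z=\fa_z(u_z,v_\e)=\int_\Omega\langle F,\cB v_\e\rangle .
\]
After integration by parts, the right side is at most $C\|F\|_{C^m}\|v_\e\|_{L^1(\Omega)}$ in modulus. By \eqref{fourier}, $\e^{-\kappa}\|u_\e-u_0\|_{L^1(\Omega)}$ is unbounded as $\e\to0$.

Finally, separate real and imaginary parts to obtain a real system. This replaces a symbol $M(\xi)$ by a matrix unitarily equivalent to $M(\xi)\oplus\overline{M(\xi)}$. So coercivity and the angle are unchanged.
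\end{proof}

\begin{remark}\label{legendre}\rm
The matrix $A$ in Theorem \ref{lower} can be chosen pointwise positive definite, as is assumed in \cite{NX}. By \eqref{M1}, the Hermitian part of $M_1$ exceeds $c\ell^{-2}\operatorname{diag}(\tau^2+r_k^2\xi^2)$ by a nonnegative quadratic matrix polynomial in two variables. By the matrix Fej\'er--Riesz theorem, this excess has the form $(\tau P_1+\xi P_2)^*(\tau P_1+\xi P_2)$. Hence $\fa$ and $\fa_z$ can be written with pointwise coercive constant coefficients, without changing the operators. The same then holds for the oscillating system when $\lambda_0$ is small.
\end{remark}

\end{document}
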